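# A short proof of the s-plex theorem for weakly closed graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Koana, Komusiewicz and Sommer proved that, for $s\ge2$, a weakly $\gamma$-closed graph on $n$ vertices has $O(2^\gamma n^{2s-1})$ maximal $s$-plexes, and that they can be listed in time $O(2^\gamma n^{2s+1})$. We give a direct proof that uses no induction and no outside result. We write each maximal $s$-plex as a set $T$ together with the common neighbours of $T$, take $T$ minimal, and look at its first vertex. The proof saves a factor of $n$ in both bounds, and the resulting exponent $2s-2$ in the count is optimal. The companion theorems on defective cliques and bicliques follow in a few more lines.

## 1. Introduction

Throughout, $G=(V,E)$ is a simple graph with $n\ge1$ vertices. A *non-neighbour* of $v$ is a vertex other than $v$ that is not adjacent to $v$. A set $S\subseteq V$ is an *$s$-plex* if each of its vertices has at most $s-1$ non-neighbours in $S$. "Maximal" and "minimal" refer to inclusion.

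Fox, Roughgarden, Seshadhri, Wei and Wein [1] introduced the following classes, for positive integers $c$ and $\gamma$.

- $G$ is *$c$-closed* if any two distinct nonadjacent vertices have fewer than $c$ common neighbours.
- $G$ is *weakly $\gamma$-closed* if $V$ has an ordering in which any two distinct nonadjacent vertices have fewer than $\gamma$ common neighbours after the earlier of the two. We call this a *weak closure ordering*.

### Known results

Fox et al. [1] proved that a weakly $\gamma$-closed graph has at most $3^{(\gamma-1)/3}n^2$ maximal cliques. Koana, Komusiewicz and Sommer extended their method to obtain the theorem we reprove.

> **Theorem** ([2, Theorem 3.1]). For $s\ge2$, a weakly $\gamma$-closed graph has $O(2^\gamma n^{2s-1})$ maximal $s$-plexes, and they can be listed in time $O(2^\gamma n^{2s+1})$.

This is the main enumeration theorem of [2]. The theorems there on defective cliques and non-induced bicliques are adaptations of it. Its proof is an induction on $n$. It compares the maximal $s$-plexes of $G$ with those of $G-v$, divides them into four types, and solves a recurrence. The algorithm updates the whole family of solutions one vertex at a time.

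Davot, Enright, Madathil and Meeks [3] extended this case analysis to temporal graphs. Their bound has exponent $\max\{2s-2,\,s+1\}$ in $n$.

For the smaller class of $c$-closed graphs, Behera, Husić, Jain, Roughgarden and Seshadhri [4] proved the bound $O(2^c n^{2s-2})$. A longer argument of theirs lowers the base $2$ for each fixed $s$. Their simpler proof counts cliques by a separate backtracking argument, and uses the fact that an $s$-plex containing a nonadjacent pair is small. That fact fails under weak closure: adding any number of universal vertices preserves weak $\gamma$-closure, and these vertices lie in every maximal $s$-plex. It is remarked in [2], without proof, that the algorithms of [4] seem adaptable to weak closure.

### What is new

**Theorem 1.** *For $s\ge2$, a weakly $\gamma$-closed graph has at most $2^\gamma n^{2s-2}$ maximal $s$-plexes. They can be listed, each once, in time $O(2^\gamma n^{2s})$.*

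The main contribution is the proof. One minimal choice with two short cases replaces the induction, the four types and the recurrence. Cliques need no separate treatment, and the algorithm is a single loop over an explicit list of candidates.

Both bounds improve those of [2] by a factor of $n$. For $s\ge3$, the exponent $2s-2$ already appears in [3]. For $s=2$, the bounds of [2, 3] are cubic in $n$, and to my knowledge the quadratic bound is new for weakly closed graphs.

Section 3 derives the two companion theorems of [2]. The kernelization, domination and hardness results of [2] are independent of these theorems and are not treated here.

## 2. Proof of Theorem 1

If $V$ is an $s$-plex, it is the only maximal one. So assume it is not; in particular, $s<n$.

Fix a weak closure ordering. For distinct nonadjacent vertices $v,u$, let $C(v,u)$ be the set of their common neighbours that come after $v$. These also come after the earlier of $v$ and $u$, so
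$$|C(v,u)|\le\gamma-1 .$$
For $T\subseteq V$, put
$$T^*=T\cup\{x\in V: x\text{ is adjacent to every vertex of }T\}.$$

**Lemma 2.** *Every maximal $s$-plex $S\ne V$ has the form*
$$S=\bigl(\{v,x_1,\dots,x_{2s-4}\}\cup Y\bigr)^*,\qquad Y\subseteq C(v,u)\cup\{u\},\tag{1}$$
*where $u$ is a non-neighbour of $v$ and the $x_i$ are vertices, with repetitions allowed.*

*Proof.* Adding a common neighbour to an $s$-plex gives an $s$-plex, so $S^*=S$. We may therefore choose a minimal $T\subseteq S$ with $T^*=S$. It is nonempty, because $\emptyset^*=V$. Let $v$ be the first vertex of $T$, and let $R=T\setminus\{v\}$.

*Case 1: $v$ has a non-neighbour $u\in R$.* Each of $u$ and $v$ has at most $s-2$ further non-neighbours in $S$. So all but at most $2s-4$ vertices of $R$ lie in $C(v,u)\cup\{u\}$.

*Case 2: $v$ is adjacent to all of $R$.* Then $T^*\subseteq R^*$, so by minimality there is a vertex $u\in R^*\setminus T^*$. This vertex lies outside $T$ and is adjacent to all of $R$, but not to $v$. So $R\subseteq C(v,u)$.

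In both cases, put $Y=R\cap(C(v,u)\cup\{u\})$, and let the $x_i$ list $R\setminus Y$, padded with copies of $v$. ∎

**The count.** In (1) there are at most $n^2$ choices for $(v,u)$, at most $n^{2s-4}$ for the $x_i$, and at most $2^\gamma$ for $Y$. Hence there are at most $2^\gamma n^{2s-2}$ maximal $s$-plexes.

**The algorithm.** Try every choice in (1), and output the resulting set if it is a maximal $s$-plex that has not been output before. The routine details, using the adjacency matrix, are as follows.

1. *Finding the ordering.* In the remaining graph, give each vertex a score: the largest number of neighbours it shares with a non-neighbour, or $0$ if it has no non-neighbour. Remove a vertex of least score and repeat. The least score is always below $\gamma$, as the first remaining vertex of any weak closure ordering shows. Brute force takes $O(n^4)$ time in total, and $\gamma$ need not be known.

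2. *Testing a candidate.* Compute $S$ from (1), count each vertex's non-neighbours in $S$, and check that $S$ is an $s$-plex. Subsets of $s$-plexes are $s$-plexes, so $S$ is maximal exactly when no single vertex $w\notin S$ can be added. Such a $w$ can be added exactly when it has at most $s-1$ non-neighbours in $S$, each of which has at most $s-2$ non-neighbours in $S$. All of this takes $O(n^2)$ time.

3. *Avoiding repetitions.* Store the output sets as $n$-bit strings in a binary trie, at a cost of $O(n)$ per candidate.

The total time is $O(n^4+2^\gamma n^{2s-2}\cdot n^2)=O(2^\gamma n^{2s})$. This proves Theorem 1. ∎

## 3. The companion theorems

An *$s$-defective clique* is a vertex set containing at most $s$ nonadjacent pairs. For $s\ge2$, the following is [2, Theorem 3.3].

**Theorem 3.** *For $s\ge1$, a weakly $\gamma$-closed graph has at most $2^\gamma n^{s+1}$ maximal $s$-defective cliques. They can be listed in time $O(2^\gamma n^{s+3})$.*

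*Proof.* We may assume that $V$ is not an $s$-defective clique, so $s<n^2$. Adding a common neighbour creates no nonadjacent pair, so again $S^*=S$ for every maximal $S$.

In Case 1 of Lemma 2, $\{u,v\}$ is one nonadjacent pair in $S$, and each vertex of $R$ outside $C(v,u)\cup\{u\}$ accounts for a further one. So there are at most $s-1$ such vertices. Case 2 is unchanged. Thus (1) holds with $s-1$ in place of $2s-4$, giving at most $2^\gamma n^{s+1}$ candidates.

The property is inherited by subsets. A candidate $S$ is therefore tested in $O(n^2)$ time by counting the nonadjacent pairs in $S$ and, for each $w\notin S$, the non-neighbours of $w$ in $S$. The rest of the algorithm is unchanged. ∎

As in [2], a *non-induced biclique* is a vertex set $U$ that can be partitioned into two nonempty *sides* with all edges between them present. Equivalently, the complement of $G[U]$ is disconnected. The following is [2, Theorem 4.1] with an explicit polynomial.

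**Theorem 4.** *A weakly $\gamma$-closed graph has at most $n+2^{\gamma-1}\binom n2$ maximal non-induced bicliques. They can be listed in time $O(2^\gamma n^4)$.*

*Proof.* Let $U$ be a maximal biclique. For any side $B$ of $U$, the set $B^*$ is a biclique containing $U$, so $U=B^*$.

Let $v$ be the first vertex of $U$. If $v$ is adjacent to the rest of $U$, we may take $B=\{v\}$. Otherwise $v$ has a non-neighbour $u\in U$. Then $u$ and $v$ lie on the same side, and the other side $B$ is contained in $C(v,u)$. Since $v$ precedes $u$, this gives the stated number of candidates.

It remains to test a candidate. We claim that a biclique $U$ is maximal exactly when $K^*=U$ for every component $K$ of the complement of $G[U]$. The condition is necessary because each $K$ can serve as a side. Conversely, suppose $U$ lies in a larger biclique $U'$. Each $K$ lies within one side of $U'$. Some $w\in U'\setminus U$ lies on the side opposite to some $K$: if $U$ meets both sides, any $w$ will do, and otherwise we take $w$ from the side that $U$ misses. Then $w\in K^*\setminus U$, which proves the claim.

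The components and all the sets $K^*$ can be computed in $O(n^2)$ time in total. The rest of the algorithm is as before. ∎

## 4. Remarks

**The exponent is optimal.** We recall the example from [2]. The disjoint union of two cliques, each of size $n/2\ge s$, is weakly $1$-closed. Choosing $s-1$ vertices from each clique gives an $s$-plex. For $s\ge2$ it is maximal, because adding a vertex from one clique gives each chosen vertex of the other clique $s$ non-neighbours. This yields $\binom{n/2}{s-1}^2$ maximal $s$-plexes. So, for fixed $s\ge2$ and $\gamma\ge1$, the largest possible number is $\Theta(n^{2s-2})$.

**Quadratic space suffices.** Lemma 2 uses the minimality of $T$ only to ensure that $R^*\ne S$. We may therefore take $T$ to be the shortest final segment of $S$ with $T^*=S$. It can be found in $O(n^2)$ time by intersecting neighbourhoods, starting from the last vertex of $S$. Taking the first eligible $u$ and listing $R\setminus Y$ in order then gives one canonical choice in (1) for each $S$. If we output $S$ only when the loop reaches that choice, the trie is unnecessary. The algorithms of Theorems 1 and 3 then run within the same time bounds in $O(n^2)$ working space.

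**Sources of the ideas.** The split along a nonadjacent pair in Case 1 is used in both [2] and [4]. The vertex $u$ in Case 2 plays the role of the witness in the clique argument of [1]. The bound on $|C(v,u)|$ for either order of $u$ and $v$ is observed in [2]. Describing a set by a minimal generator is standard in closed itemset mining [5].

The new step is to generate $s$-plexes by $T\mapsto T^*$, an operation that does not depend on $s$. In [2], the corresponding witness only extends a smaller $s$-plex, so it can have up to $s-1$ non-neighbours there, and these must be guessed. Our witness is adjacent to all of $R$, so nothing remains to be guessed.
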